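\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}

\title[Term structure shapes with many factors]{Oscillation theorems for the yield and forward curves of the Vasicek model with an arbitrary number of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shapes of the yield and forward curves in the Vasicek model have been classified for one factor by Vasicek and for two factors by Keller-Ressel. We give the classification for any number $n$ of factors. There are exactly $n^2+3n-1$ attainable shapes, the largest number of local extrema is $n(n+3)/2-1$, and the extrema can be placed at arbitrary maturities. Arbitrarily small correlations suffice to produce all these shapes, whereas with nonnegative correlations the largest number of extrema is $2n-1$. We also determine the attainable shapes for given speeds of mean reversion when the factors are independent, and when the speeds are close to each other.
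\end{abstract}
\maketitle

\section{Introduction and main results}

Consider the $n$-factor Vasicek model, in which the short rate is $Z^1_t+\dots+Z^n_t$ and, under the risk-neutral measure,
\begin{equation}\label{eq:model}
dZ^i_t=-\lambda_i(Z^i_t-\theta_i)\,dt+\sigma_i\,dB^i_t,\qquad 0<\lambda_1<\dots<\lambda_n .
\end{equation}
Here $\theta_i\in\R$, $\sigma_i\ge0$, and the Brownian motions have correlations $\rho_{ij}$, so that $C=(\rho_{ij}\sigma_i\sigma_j)$ is an arbitrary positive semidefinite matrix. In the state $z\in\R^n$, the forward rate and the yield at maturity $x>0$ are
\begin{align}
f(x)&=\sum_{i}\big(\theta_i+(z_i-\theta_i)e^{-\lambda_ix}\big)-\sum_{i,j}\frac{C_{ij}}{2\lambda_i\lambda_j}(1-e^{-\lambda_ix})(1-e^{-\lambda_jx}),\label{eq:f}\\
Y(x)&=\frac1x\int_0^xf(y)\,dy,\label{eq:Y}
\end{align}
see \cite{DS,KR}. We ask how many humps and dips these two curves can have, and in which order.

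\begin{definition}
A non-constant curve has \emph{shape} $\sH_k$ if it has exactly $k$ local extrema in $(0,\infty)$ and is initially increasing, and shape $\sD_k$ if it has exactly $k$ local extrema and is initially decreasing. A shape is \emph{attainable} if it occurs for some parameters and some state. We write
\[
\Sigma_N=\{\sH_0,\dots,\sH_N\}\cup\{\sD_0,\dots,\sD_{N-1}\}.
\]
\end{definition}

The shapes $\sH_0,\sD_0,\sH_1,\sD_1$ are usually called normal, inverse, humped and dipped. Vasicek \cite{Vas} found that his one-factor model produces the three shapes in $\Sigma_1$, and the same list holds in other affine one-factor models \cite{KRS}. Diez and Korn \cite{DK} showed that a second factor makes dipped curves possible. The complete answer for two factors is due to Keller-Ressel \cite[Theorem 2.3]{KR}.

\begin{thm}[Keller-Ressel]\label{thm:KR}
For $n=2$, the attainable shapes of the forward curve and of the yield curve are those in $\Sigma_4$. If $\lambda_2>2\lambda_1$ the list is $\Sigma_3$. If $\lambda_2<2\lambda_1$ it is $\Sigma_2$ for nonnegative correlation, and $\Sigma_4$ when negative correlation is allowed.
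\end{thm}

The regions of the state space that correspond to these shapes are described in \cite{KRSa}, and the Hull--White extension of the one-factor model is studied in \cite{Sac}. Empirical descriptions of the term structure commonly use three factors \cite{LS}. The extension to further multi-factor models is raised in \cite{KR}, but to our knowledge no classification has been obtained for any $n\ge3$.

As in \cite{KR}, upper bounds come from Descartes' rule of signs, because $f'$ is a combination of at most $n(n+3)/2$ exponentials. The difficulty is that $n(n+1)/2$ of the coefficients are tied to a positive semidefinite matrix, and this can prevent an oscillation that the rule of signs allows. Our main result settles the problem for all $n$.

\begin{thm}[Main theorem]\label{thm:main}
Let $n\ge1$ and
\begin{equation}\label{eq:N}
N=\frac{n(n+3)}2-1 .
\end{equation}
The attainable shapes of the forward curve in the $n$-factor Vasicek model are exactly the $n^2+3n-1$ shapes in $\Sigma_N$, and the same is true of the yield curve. For either curve, each of these shapes can be attained with its extrema at arbitrarily prescribed positive maturities, with $C$ positive definite, and with all $|\rho_{ij}|$, $i\neq j$, smaller than any given positive number.
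\end{thm}

\begin{remark}
For $n=1$ and $n=2$ we recover the lists $\Sigma_1$ and $\Sigma_4$. The three-factor model has $17$ shapes, the most oscillating of which has four humps and four dips.
\end{remark}

No new shapes appear if the diagonal drift in \eqref{eq:model} is replaced by a matrix with Jordan blocks.

\begin{cor}\label{cor:gauss}
Consider all Gaussian models $dZ_t=-K(Z_t-\theta)\,dt+\sigma\,dB_t$ in $\R^n$ in which the eigenvalues of $K$ are real and positive and the short rate is an affine function of $Z_t$. The attainable shapes of either curve in this class are exactly those in $\Sigma_N$, with $N$ given by \eqref{eq:N}.
\end{cor}

It is also natural to fix the speeds $\lambda_i$ and to vary only the state and the covariances. For independent factors the answer is combinatorial.

\begin{definition}\label{def:blocks}
A \emph{separator} is a number $2\lambda_i$ which is not itself one of the speeds. The separators cut the sequence $\lambda_1<\dots<\lambda_n$ into nonempty \emph{blocks}. We denote by $o(\lambda)$ the number of blocks of odd length, not counting the block that contains $\lambda_1$.
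\end{definition}

\begin{thm}\label{thm:indep}
Fix the speeds and require $C$ to be diagonal. Then the attainable shapes of either curve are exactly those in $\Sigma_{n+o(\lambda)}$, and the extrema can be placed at arbitrary positive maturities.
\end{thm}

\begin{cor}\label{cor:pos}
If the speeds are free and all correlations are nonnegative, the attainable shapes of either curve are exactly those in $\Sigma_{2n-1}$.
\end{cor}

Thus the number of extrema grows linearly in $n$ as long as no correlation is negative, and quadratically as soon as arbitrarily small negative correlations are admitted. Our last theorem extends the case $\lambda_2<2\lambda_1$ of Theorem \ref{thm:KR}.

\begin{thm}\label{thm:prox}
Let $n\geq2$, fix speeds with $\lambda_n<2\lambda_1$, and allow arbitrary correlations. Then every shape in $\Sigma_{3n-2}$ is attainable by either curve. No other shape is attainable in each of the following cases:
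\begin{enumerate}
\item[i)] $n\le3$;
\item[ii)] the speeds form an arithmetic progression;
\item[iii)] $\lambda_n\le(1+\eta_n)\lambda_1$, where $\eta_n>0$ is a constant that depends only on $n$.
\end{enumerate}
\end{thm}

We do not determine the list for every fixed vector of speeds with arbitrary correlations. For two factors that list depends only on the order of the numbers $\lambda_i$ and $\lambda_i+\lambda_j$. We show in \S\ref{sec:three} that this is already false for three factors.

\section{Extrema of the term structure for arbitrary parameters}

This section contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:gauss}. We first collect some facts on zeros which allow us to treat both curves at once. We then let the speeds approach the resonance $\lambda_{i+1}=2\lambda_i$, where the semidefiniteness of $C$ reduces to a single sign condition.

Differentiating \eqref{eq:f} gives
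\begin{equation}\label{eq:fp}
f'(x)=\sum_iw_ie^{-\lambda_ix}+\sum_{i,j}(\lambda_i+\lambda_j)S_{ij}\,e^{-(\lambda_i+\lambda_j)x},
\end{equation}
where
\[
S_{ij}=\frac{C_{ij}}{2\lambda_i\lambda_j},\qquad w_i=\lambda_i(\theta_i-z_i)-\sum_j\frac{C_{ij}}{\lambda_j}.
\]
As $z$ and $C$ vary, $w$ runs over $\R^n$ and $S$ runs independently over all positive semidefinite matrices. We call the functions \eqref{eq:fp} with such $w$ and $S$ \emph{admissible}. If the diagonal of $S$ is positive, then $\rho_{ij}=S_{ij}/\sqrt{S_{ii}S_{jj}}$. As in \cite{KR}, the yield curve is handled through the identity
\begin{equation}\label{eq:T}
Y'=Tf',\qquad Tg(x)=\frac1{x^2}\int_0^xy\,g(y)\,dy=\int_0^1s\,g(sx)\,ds .
\end{equation}
From now on $A$ denotes the identity operator if we deal with the forward curve, and $A=T$ if we deal with the yield curve. The shape is determined by the signs of $Af'$ on $(0,\infty)$.

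All these functions are entire, and it will be useful to count their zeros on the whole real line. We write $Z(g)$ for the number of real zeros of $g$, with multiplicities, and $D=d/dx$.

\begin{definition}
An \emph{exponential space} is a space of the form
\[
E=\Big\{\sum_\mu p_\mu(x)e^{-\mu x}:\ p_\mu\in\R[x],\ \deg p_\mu<d_\mu\Big\},
\]
where the \emph{exponents} $\mu$ run over a finite set of positive numbers.
\end{definition}

We use three classical facts; for the first two see \cite[Part V, Problems 75 and 77]{PS}.
\begin{enumerate}
\item[(a)] A nonzero element $g$ of an exponential space $E$ satisfies $Z(g)\le\dim E-1$.
\item[(b)] If $g=\sum_jc_je^{-\mu_jx}\not\equiv0$ with $\mu_0<\mu_1<\cdots$, then $Z(g)$ is at most the number of sign changes in the sequence $(c_j)$.
\item[(c)] If $(D+\mu)g\not\equiv0$, then $Z(g)\le Z((D+\mu)g)+1$. The term $+1$ can be omitted if $e^{\mu x}g(x)\to0$ as $x\to+\infty$. This is Rolle's theorem for $e^{\mu x}g$.
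\end{enumerate}

\begin{lem}\label{lem:T}
Let $g$ be a nonzero element of an exponential space.
\begin{enumerate}
\item[i)] The functions $g$ and $Tg$ vanish to the same order at $0$, and their first nonzero Taylor coefficients have the same sign. They also have the same sign near $-\infty$.
\item[ii)] $Z(Tg)\le Z(g)$, and in case of equality $\int_0^\infty y\,g(y)\,dy\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $T$ divides the Taylor coefficient of $x^j$ by $j+2$. As $x\to-\infty$, the function $g$ tends to $+\infty$ or to $-\infty$, and $u(x)=x^2Tg(x)=\int_x^0|y|g(y)\,dy$ has the same limit. This proves i).

The function $u$ has $Z(Tg)+2$ real zeros and $u'=xg$ has $Z(g)+1$. Rolle's theorem gives $Z(Tg)\le Z(g)$. If $u(x)\to0$ as $x\to+\infty$, then $u'$ has an additional zero to the right of the last zero of $u$, and the inequality is strict.
\end{proof}

\begin{lem}\label{lem:interp}
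Let $E$ be an exponential space of dimension $m+1$, and let $x_1,\dots,x_m$ be distinct nonzero real numbers, $k$ of which are positive. There is $g\in E$, positive near $-\infty$, such that $Ag(x_j)=0$ for all $j$. Every such $g$ has the following properties:
\begin{enumerate}
\item[i)] $Z(Ag)=Z(g)=m$, so the $x_j$ are simple zeros of $Ag$ and there are no other real zeros;
\item[ii)] $Ag(0)$ has the sign $(-1)^{m-k}$;
\item[iii)] $g$ does not belong to an exponential space of smaller dimension.
\end{enumerate}
\end{lem}

\begin{proof}
The $m$ linear conditions have a nonzero solution in $E$, whose sign we are free to choose. By Lemma \ref{lem:T} and (a) we have $m\le Z(Ag)\le Z(g)\le m$, which gives i), and iii) follows from (a). Finally, $Ag$ is positive near $-\infty$ and changes sign $m-k$ times on $(-\infty,0)$.
\end{proof}

The next lemma ensures that a small perturbation does not create extrema at long maturities.

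\begin{lem}\label{lem:stab}
Let $g$ and $g_\varepsilon$ be nonzero elements of exponential spaces, with $g_\varepsilon\to g$ locally uniformly in $\C$ as $\varepsilon\to0$, and suppose that $Z(Ag)=Z(g)$. Suppose also that for some $\mu>0$ the function $e^{\mu x}g(x)$ has a finite nonzero limit at $+\infty$, and that $e^{\mu x}(g_\varepsilon-g)\to0$ uniformly on $[0,\infty)$. Then for small $\varepsilon$ all zeros of $Ag_\varepsilon$ in $[-1,\infty)$ are close to real zeros of $Ag$, and near a zero of multiplicity $m$ there are at most $m$ of them, counted with multiplicities.
\end{lem}

\begin{proof}
We claim that $Ag_\varepsilon$ has no zeros in some fixed half-line $[X,\infty)$ for small $\varepsilon$. If $A$ is the identity this follows at once from the hypotheses. If $A=T$, then $x^2Tg_\varepsilon\to x^2Tg$ uniformly on $[0,\infty)$, and $x^2Tg$ has a nonzero limit at $+\infty$ by Lemma \ref{lem:T}. This proves the claim. By \eqref{eq:T}, $Ag_\varepsilon\to Ag$ locally uniformly in $\C$, so Hurwitz's theorem applies near $[-1,X]$.
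\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that no shape outside $\Sigma_N$ occurs. There are at most $N+1$ distinct exponents in \eqref{eq:fp}, so $Z(Af')\le Z(f')\le N$. If the curve has $N$ extrema, then all real zeros of $Af'$ are positive, and by (a) none of the $N+1$ coefficients vanishes. The largest exponent is $2\lambda_n$, and its coefficient $2\lambda_nS_{nn}$ is therefore positive. Hence $Af'$ is positive near $-\infty$, and so on all of $(-\infty,0]$. The shape is $\sH_N$.

For the converse, fix a shape in $\Sigma_N$ with $k$ extrema, and maturities $0<x_1<\dots<x_k$. Let $E$ be the space of all functions
\begin{equation}\label{eq:gp}
g_p(x)=\sum_{i=1}^na_ie^{-2^{i-1}x}+\sum_{i<j}b_{ij}e^{-(2^{i-1}+2^{j-1})x}+\sum_{i=1}^{n-1}\delta_i\,x\,e^{-2^ix}+c\,e^{-2^nx},
\end{equation}
with real parameters $p=(a,b,\delta,c)$. The numbers $2^{i-1}+2^{j-1}$ with $i<j$ are distinct and are not powers of $2$. Hence $E$ is an exponential space of dimension
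\[
n+\frac{n(n-1)}2+(n-1)+1=N+1 .
\]
The condition $c=0$ defines an exponential subspace $E'$ of dimension $N$.

If the shape is $\sH_N$, let $g_{p_0}\in E$ be given by Lemma \ref{lem:interp} for the points $x_1,\dots,x_N$. Its coefficient $c$ is nonzero by part iii) of the lemma, and positive because $g_{p_0}$ is positive near $-\infty$. If $k\le N-1$, we add $N-1-k$ distinct negative points and apply the lemma in $E'$. We then multiply by $\pm1$ to obtain a function $g_{p_0}\in E'$ for which $Ag_{p_0}(0)$ has the desired sign. In this second case we keep $c=0$ in all that follows.

In both cases $Ag_{p_0}$ has the required signs on $[0,\infty)$, with simple zeros at $x_1,\dots,x_k$. Moreover $Z(Ag_{p_0})=Z(g_{p_0})$, and $a_1\ne0$ by part iii) of the lemma.

Next we approximate $g_{p_0}$ by admissible functions. For $p$ near $p_0$ and $\varepsilon$ near $0$, define speeds by
\[
\lambda_1=1,\qquad\lambda_{i+1}=2\lambda_i+\varepsilon^2\delta_i,
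\]
and put
\begin{equation}\label{eq:Phi}
\Phi_{p,\varepsilon}(x)=\sum_{i=1}^na_ie^{-\lambda_ix}+\sum_{i<j}b_{ij}e^{-(\lambda_i+\lambda_j)x}
+\sum_{i=1}^{n-1}\frac{e^{-2\lambda_ix}-e^{-\lambda_{i+1}x}}{\varepsilon^2}+(c+\varepsilon)e^{-2\lambda_nx}.
\end{equation}
Since
\[
\frac{e^{-2\lambda_ix}-e^{-\lambda_{i+1}x}}{\varepsilon^2}=\delta_i\,x\int_0^1e^{-(2\lambda_i+s\varepsilon^2\delta_i)x}\,ds,
\]
this function depends smoothly on $(p,\varepsilon)$, also at $\varepsilon=0$, and $\Phi_{p,0}=g_p$.

By (a) and Lemma \ref{lem:T}, the values of $Ag$ at any $d$ distinct points are independent linear functionals on an exponential space of dimension $d$. Hence the linear map $p\mapsto(Ag_p(x_j))_{j\le k}$ is onto $\R^k$. The implicit function theorem gives parameters $p(\varepsilon)\to p_0$ such that $g_\varepsilon=\Phi_{p(\varepsilon),\varepsilon}$ satisfies
\[
Ag_\varepsilon(x_j)=0,\qquad j=1,\dots,k.
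\]
All exponents other than $\lambda_1=1$ stay above $3/2$, so Lemma \ref{lem:stab} applies with $\mu=1$. For small $\varepsilon$, the $x_j$ are therefore simple zeros of $Ag_\varepsilon$, there are no other zeros in $[0,\infty)$, and the sign at $0$ is the desired one.

It remains to check that $g_\varepsilon$ is admissible for small $\varepsilon>0$. Formula \eqref{eq:Phi} has the form \eqref{eq:fp} with $w_1=a_1$, $w_{i+1}=a_{i+1}-\varepsilon^{-2}$ and
\[
S_{ij}=S_{ji}=\frac{b_{ij}}{2(\lambda_i+\lambda_j)}\quad(i<j),\qquad
S_{ii}=\frac1{2\lambda_i\varepsilon^2}\quad(i<n),\qquad
S_{nn}=\frac{c+\varepsilon}{2\lambda_n}.
\]
The off-diagonal entries are bounded. As $c\ge0$, the diagonal entries are positive, and for $i\neq j$ the product $S_{ii}S_{jj}$ is at least a positive constant times $\varepsilon^{-1}$. Consequently $\rho_{ij}=O(\varepsilon^{1/2})$ for $i\ne j$. The correlation matrix tends to the identity, so $S$ and $C$ are positive definite for small $\varepsilon>0$.
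\end{proof}

\begin{remark}
Multiplying $w$ and $S$ by the same positive number does not change the shape, so the volatilities can also be made as small as we wish. The theorem counts the humps and gives no lower bound for their height.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
By Theorem \ref{thm:main}, we only have to exclude the shapes outside $\Sigma_N$. Write the short rate as $r_0+v^\top Z_t$ and put $C=\sigma\sigma^\top$. The forward curve is
\[
f(x)=r_0+v^\top\theta+v^\top e^{-Kx}(z-\theta)-\tfrac12\,b(x)^\top C\,b(x),\qquad b(x)=\int_0^xe^{-K^\top y}v\,dy .
\]
Let $\chi$ be the characteristic polynomial of $K$. The entries of $e^{-Kx}$ lie in the $n$-dimensional exponential space $U=\ker\chi(-D)$. Hence
\[
f'=\ell-\Big(\sum_\alpha h_\alpha^2\Big)',\qquad \ell,h_\alpha\in U .
\]
The span $E$ of $U$ and of all products of two elements of $U$ is an exponential space of dimension at most $N+1$, and it contains $f'$. So there are at most $N$ extrema.

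Let $x^de^{-\lambda x}$ be the basis element of $U$ that dominates at $-\infty$. The dominant basis element of $E$ is $x^{2d}e^{-2\lambda x}$, and its coefficient in $f'$ is nonnegative. If there are $N$ extrema, this coefficient is nonzero by (a). Then $Af'$ is positive near $-\infty$ and has no zeros in $(-\infty,0]$, so the shape is $\sH_N$.
\end{proof}

\section{Extrema of the term structure for given speeds of mean reversion}

We now keep the speeds fixed and prove Theorems \ref{thm:indep} and \ref{thm:prox}. In both proofs the shapes are produced in the same way. For each of the two values $m=M$ and $m=M-1$, and each $0\le k\le m$, we construct a curve with $k$ extrema whose initial slope has the sign $(-1)^{m-k}$. These curves exhaust $\Sigma_M$.

\begin{proof}[Proof of Theorem \ref{thm:indep}]
For diagonal $S$, the admissible functions are the combinations of the exponentials $e^{-\lambda_ix}$ and $e^{-2\lambda_ix}$ whose coefficients at the separators are nonnegative. Order these exponents increasingly. The last one, $2\lambda_n$, is a separator.

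Assign the sign $+$ to each separator and arbitrary signs to the speeds. The first block, of length $r_0$, accounts for at most $r_0$ sign changes. Any other block, of length $r$, lies between two plus signs, so it accounts for an even number of sign changes not exceeding $r+1$. These bounds are attained simultaneously, and the largest total is $M=n+o(\lambda)$.

Replacing a zero coefficient by a positive one does not decrease the number of sign changes. Hence (b) and Lemma \ref{lem:T} show that there are at most $M$ extrema. Suppose that there are exactly $M$. If the last nonzero coefficient of $f'$ were negative, a plus sign at $2\lambda_n$ would produce $M+1$ sign changes, which is impossible. So $Af'$ is positive near $-\infty$. It has no zeros in $(-\infty,0]$, and the shape is $\sH_M$.

Conversely, take an assignment with $M$ sign changes and choose one exponent from each maximal run of equal signs. This gives $\mu_0<\dots<\mu_M$, where $\mu_j$ is a speed whenever $M-j$ is odd. Apply Lemma \ref{lem:interp} to the span of $e^{-\mu_jx}$ over $0\le j\le M$, with $m=M$, or over $1\le j\le M$, with $m=M-1$. As nodes we use $k$ prescribed maturities and $m-k$ negative points. The resulting function $g$ has $m$ real zeros, so by (b) its coefficients alternate in sign, and the last one is positive. Negative coefficients thus occur only at speeds, and $g$ is admissible with a diagonal matrix $S$. By the lemma, the curve has its extrema at the $k$ prescribed maturities, and its initial slope has the sign $(-1)^{m-k}$.
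\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pos}]
If all $S_{ij}\ge0$, negative coefficients in \eqref{eq:fp} occur only at the speeds. Each of them accounts for at most two sign changes, and the one at the smallest exponent $\lambda_1$ for at most one. The total is at most $2n-1$, even after a plus sign is placed at $2\lambda_n$. As in the previous proof, the shape belongs to $\Sigma_{2n-1}$. If $\lambda_{i+1}>2\lambda_i$ for all $i$, every block has length one and $o(\lambda)=n-1$. Theorem \ref{thm:indep} then provides all the shapes in $\Sigma_{2n-1}$.
\end{proof}

For correlated factors we shall use the following consequence of \eqref{eq:fp}. If $P$ is a polynomial that vanishes at every $\lambda_i$ with $w_i\neq0$, then
\begin{equation}\label{eq:P}
P(-D)f'=\sum_{i,j}q(\lambda_i+\lambda_j)\,S_{ij}\,e^{-(\lambda_i+\lambda_j)x},\qquad q(s)=sP(s).
\end{equation}
The next proposition chooses $S$ so that the right-hand side is a perfect square.

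\begin{prop}\label{prop:flat}
Let $n\ge2$, $\lambda_n<2\lambda_1$, $\nu\in\{1,2\}$ and $m=3n-1-\nu$. There is an admissible function $g$, with $S$ positive definite, $w_i=0$ for $i<\nu$ and $w_\nu\ne0$, such that $Z(g)=m$ and
\[
g(x)=\kappa\,(-x)^m+O(x^{m+1})\quad\text{as }x\to0,\qquad\kappa>0 .
\]
\end{prop}

\begin{proof}
Let $P(s)=\prod_{i=\nu}^n(s-\lambda_i)$, of degree $r=n-\nu+1$, and $q(s)=sP(s)$. For $s>\lambda_n$ we have
\[
\frac1{q(s)}=\int_0^\infty e^{-sy}\omega(y)\,dy,
\]
where $\omega$ is the convolution on $(0,\infty)$ of the positive functions $1,e^{\lambda_\nu y},\dots,e^{\lambda_ny}$. Since $\lambda_i+\lambda_j>\lambda_n$, the matrix $\big(1/q(\lambda_i+\lambda_j)\big)$ is the Gram matrix of the linearly independent functions $e^{-\lambda_iy}$ in $L^2(\omega\,dy)$. It is therefore positive definite.

Let $h=\sum_iv_ie^{-\lambda_ix}$ be a nonzero function that vanishes to order at least $n-1$ at $0$. By (a), the order is exactly $n-1$, there are no other real zeros, and no $v_i$ vanishes. Hence
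\[
S_{ij}=\frac{v_iv_j}{q(\lambda_i+\lambda_j)}
\]
defines a positive definite matrix. By solving a Vandermonde system we choose $w_\nu,\dots,w_n$ so that the function $g$ given by \eqref{eq:fp} vanishes to order at least $r$ at $0$. By \eqref{eq:P},
\[
P(-D)g=h^2 .
\]
Comparing the lowest Taylor terms, we find that $g$ vanishes to order $r+2n-2=m$ and that $\kappa>0$. Applying (c) $r$ times gives $Z(g)\le r+Z(h^2)=m$. If $w_\nu$ were zero, then $e^{\lambda_\nu x}g\to0$ at $+\infty$, and (c) would give $Z(g)\le m-1$. So $w_\nu\ne0$.
\end{proof}

For the upper bound we need a classical estimate on complex zeros \cite[Part III, Problem 206.2]{PS}.
\begin{enumerate}
\item[(d)] If $\gamma_1<\dots<\gamma_n$ are real, a nonzero function $\sum_ic_ie^{\gamma_i\zeta}$ has at most $n-1+(\gamma_n-\gamma_1)R/\pi$ zeros in the strip $|\operatorname{Im}\zeta|\le R$, counted with multiplicities.
\end{enumerate}

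\begin{prop}\label{prop:close}
For each $n\geq 2$ there is $\eta_n>0$ such that, if $\lambda_n\le(1+\eta_n)\lambda_1$, every nonzero admissible function $g$ satisfies $Z(g)\le3n-2$.
\end{prop}

\begin{proof}
After rescaling $x$ we may assume that $\lambda_1=1$. If $S=0$, then $Z(g)\le n-1$. Otherwise we write $S$ as a sum of $n$ positive semidefinite matrices of rank at most one, so that
\[
\sum_{i,j}S_{ij}e^{-(\lambda_i+\lambda_j)x}=e^{-2x}\sum_{\alpha=1}^nh_\alpha(x)^2 .
\]
The $h_\alpha$ are real solutions, not all zero, of
\begin{equation}\label{eq:ode}
\prod_{i=1}^n(D+\lambda_i-1)\,h=0 .
\end{equation}
With $P(s)=\prod_{i=1}^n(s-\lambda_i)$, identity \eqref{eq:P} becomes
\[
P(-D)g=e^{-2x}G,\qquad G=q(2-D)\sum_\alpha h_\alpha^2 .
\]
By (c) it suffices to show that $G$ has at most $2n-2$ real zeros when $\lambda_n$ is close enough to $1$.

Suppose instead that there is a sequence of such data with $\lambda_n\to1$, for each of which we can select $2n-1$ real zeros of $G$, counted with multiplicities. Passing to a subsequence, we can divide these zeros into groups of fixed sizes $m_1,\dots,m_l$ with the following property. The zeros of the $j$-th group stay at a bounded distance from one of them, $\xi_j$, and $|\xi_i-\xi_j|\to\infty$ for $i\ne j$. Put
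\[
\tau_j=\max\big\{|h_\alpha^{(s)}(\xi_j)|:\ 1\le\alpha\le n,\ 0\le s\le n-1\big\}>0 .
\]
The coefficients of \eqref{eq:ode} tend to those of $D^nh=0$. Along a further subsequence, therefore,
\[
\tau_j^{-1}h_\alpha(\xi_j+\zeta)\longrightarrow p_{\alpha j}(\zeta)
\]
locally uniformly in $\C$, where the $p_{\alpha j}$ are real polynomials of degree less than $n$. For each $j$ they are not all zero. Let $d_j$ be the largest of their degrees.

The polynomial $q$ tends to $q_0(s)=s(s-1)^n$, and $q_0(2)\ne0$. Hence $\tau_j^{-2}G(\xi_j+\zeta)$ converges locally uniformly to $q_0(2-D)\sum_\alpha p_{\alpha j}^2$, which is a polynomial of degree exactly $2d_j$. Hurwitz's theorem gives
\begin{equation}\label{eq:mj}
m_j\le2d_j .
\end{equation}

Now choose real constants $t_\alpha$ such that $\sum_\alpha t_\alpha p_{\alpha j}$ is a nonzero polynomial of degree $d_j$ for every $j$. This excludes only finitely many hyperplanes. Let $R$ exceed the moduli of all the roots of these $l$ polynomials. Far enough along the sequence, the nonzero solution $\sum_\alpha t_\alpha h_\alpha$ of \eqref{eq:ode} has $d_j$ zeros in the disc $|\zeta-\xi_j|<R$, and these discs are disjoint. By (d),
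\[
\sum_jd_j\le n-1+\frac{(\lambda_n-1)R}\pi .
\]
In the limit $\sum_jd_j\le n-1$. Together with \eqref{eq:mj} this gives $2n-1=\sum_jm_j\le2n-2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prox}]
Let $\nu$, $m$ and $g$ be as in Proposition \ref{prop:flat}, and let $E$ be the span of the functions $e^{-\lambda_ix}$, $i\ge\nu$, and of all $e^{-(\lambda_i+\lambda_j)x}$. There are at least $2n-1$ distinct sums $\lambda_i+\lambda_j$, all larger than $\lambda_n$, so $\dim E\ge m+1$. Formula \eqref{eq:fp} defines a linear map from the pairs $(w,S)$, with $S$ symmetric and $w_i=0$ for $i<\nu$, onto $E$. This map is open, and the matrix of $g$ is positive definite. Hence all elements of $E$ near $g$ are admissible.

By Lemma \ref{lem:T}, the function $Ag$ has a zero of order $m$ at $0$, has no other real zeros, and is positive on $(-\infty,0)$. Let $F\subset E$ be spanned by any $m$ of the distinct exponentials. Fix distinct nonzero numbers $y_1,\dots,y_m$, exactly $k$ of which are positive.

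No nonzero element of $AF$ has $m$ real zeros, counted with multiplicities. Thus interpolation from $AF$ at any $m$ real nodes, repeated or not, is uniquely solvable. Writing the conditions in terms of divided differences shows that the solution depends continuously on the nodes. Let $u_\varepsilon\in F$ be such that $Au_\varepsilon$ interpolates $Ag$ at $\varepsilon y_1,\dots,\varepsilon y_m$. Since $Ag$ vanishes to order $m$ at $0$, we have $u_\varepsilon\to0$ as $\varepsilon\to0$.

For small $\varepsilon>0$ the function $g-u_\varepsilon$ is admissible. By Lemma \ref{lem:stab} with $\mu=\lambda_\nu$, the zeros of $A(g-u_\varepsilon)$ in $[-1,\infty)$ are exactly the points $\varepsilon y_j$, and they are simple. This function is positive at $-1$. So the curve has $k$ extrema, and its initial slope has the sign $(-1)^{m-k}$. The two values $m=3n-2$ and $m=3n-3$ give all of $\Sigma_{3n-2}$.

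We next show that $Z(f')\le3n-2$ in each of the three cases. In case iii) this is Proposition \ref{prop:close}. In case ii), which includes $n=2$, there are only $3n-1$ distinct exponents and (a) applies. If $n=3$, the coefficients at $2\lambda_1$ and $2\lambda_3$ are nonnegative and at most four exponents lie strictly between them, so this range contains at most four sign changes. The three exponents below $2\lambda_1$ add at most three more, and (b) gives $Z(f')\le7$.

Finally, suppose that in one of these cases the curve has $3n-2$ extrema. Then $S\ne0$ by (a). Let $j$ be the largest index with $S_{jj}>0$. By semidefiniteness the later rows and columns of $S$ vanish. Since $2\lambda_j>\lambda_n$, the largest exponent present in $f'$ is $2\lambda_j$, and its coefficient is positive. Thus $Af'$ is positive near $-\infty$ and has no zeros in $(-\infty,0]$, so the shape is $\sH_{3n-2}$.
\end{proof}

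\subsection{Three factors with separated speeds}\label{sec:three}

Let $n=3$, $\lambda_2>2\lambda_1$ and $\lambda_3>2\lambda_2$. Throughout this region the nine exponents are in the same order,
\[
\lambda_1<2\lambda_1<\lambda_2<\lambda_1+\lambda_2<2\lambda_2<\lambda_3<\lambda_1+\lambda_3<\lambda_2+\lambda_3<2\lambda_3,
\]
and the rule of signs allows seven extrema. Whether they occur depends on the values of the speeds.

\begin{prop}\label{prop:three}
For the speeds $(1,3,9)$, neither curve can have more than five extrema, whatever the correlations. For the speeds $(1,2+\varepsilon,4+3\varepsilon)$ with small $\varepsilon>0$, each of the two curves can have seven.
\end{prop}

\begin{proof}
For the speeds $(1,3,9)$ take $P(s)=(s-1)(s-3)(s-4)(s-9)(s-10)$ in \eqref{eq:P}. Then
\[
Q=\big(q(\lambda_i+\lambda_j)\big)=
\begin{pmatrix}224&0&0\\0&2160&57024\\0&57024&4626720\end{pmatrix}
\]
is positive definite. The right-hand side of \eqref{eq:P} is the trace of the product of $Q$ with the positive semidefinite matrix $\big(S_{ij}e^{-(\lambda_i+\lambda_j)x}\big)$. If $S\ne0$ it is positive for all $x$, and (c) gives $Z(f')\le5$. If $S=0$, then $Z(f')\le2$.

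For the speeds $(1,2+\varepsilon,4+3\varepsilon)$, apply Lemma \ref{lem:interp} with the nodes $1,\dots,7$ to the span of the eight exponentials with exponents other than $\lambda_1+\lambda_2$. The coefficients of the resulting function $g_\varepsilon$ alternate in sign, so those at $2\lambda_1$, $2\lambda_2$ and $2\lambda_3$ are positive. Thus $g_\varepsilon$ has the form \eqref{eq:fp} with a symmetric matrix $S$ that has positive diagonal and $S_{12}=0$.

For $i=1,2$, replace the basis element $e^{-2\lambda_ix}$ by $(e^{-2\lambda_ix}-e^{-\lambda_{i+1}x})/\varepsilon$, which tends to $xe^{-2^ix}$. Normalize $g_\varepsilon$ so that its coefficient vector in the new basis has length one. Any limit $g$ along a sequence $\varepsilon\to0$ is a nonzero element of an exponential space of dimension eight, and $Ag$ has seven zeros. By (a) and Lemma \ref{lem:T}, the coefficients of $xe^{-2x}$, $xe^{-4x}$ and $e^{-8x}$ in $g$ are nonzero. It follows that $S_{11}$ and $S_{22}$ tend to infinity, that $S_{33}$ stays away from zero, and that $S_{13}$ and $S_{23}$ remain bounded. Hence $S$ is positive definite for small $\varepsilon$, and $g_\varepsilon$ is admissible.
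\end{proof}

A classification for every fixed vector of speeds must therefore involve quantitative conditions on the speeds. In the three cases of Theorem \ref{thm:prox}, the largest number of extrema equals the largest order to which a nonzero admissible function can vanish at the origin, and that order is determined by semidefinite feasibility problems. We do not know whether the two numbers agree for all speeds.

\end{document}
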